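\documentclass[twoside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\id}{\mathrm{Id}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\e}{\mathcal{E}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\rr}{\mathcal{R}}

\begin{document}
\title{Semiseparable functors and their images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ardizzoni and Bottegoni proved that a semiseparable functor factors canonically as a naturally full functor followed by a separable one. We give a shorter proof, in which the factorization is taken through the image of the functor. Both splittings can then be read off from the definition of semiseparability, and neither the associated idempotent nor the universal property of its coidentifier is needed to obtain them. The uniqueness statement follows under weaker hypotheses. The retraction onto the image also gives direct proofs, with no Rafael-type theorem, of their characterizations of semiseparable adjoint functors and of bireflections.
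\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Separable functors \cite{NVV89} and naturally full functors \cite{ACMM06} are those whose action on morphisms has a natural left inverse and a natural right inverse, respectively. In \cite{AB24a} A. Ardizzoni and L. Bottegoni asked only for a natural inverse in the sense of von Neumann, and called the resulting functors \emph{semiseparable}. Their main structure theorem \cite[Theorem 1.15]{AB24a} says that such a functor is a naturally full functor followed by a separable one, and that one factorization of this kind embeds in all the others.

Their proof first attaches to a semiseparable functor $F:\cc\to\dd$ an idempotent $e:\id_\cc\to\id_\cc$ and forms the coidentifier $\cc_e$ of \cite{FOPTST99}. The functor $F$ descends to $\cc_e$ by a universal property, and the induced functor is shown to be faithful and then, by cancellation, separable. The comparison with other factorizations uses an orthogonality lemma and a lemma on composites. The sequel \cite{AB24b} quotes the theorem from \cite{AB24a}, and we know of no other proof.

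Here we work inside the target of $F$ instead of in a quotient of its source. Semiseparability says that there is a natural map $\p$ with $F\p(u)=u$ for all $u$ in the image of $F$. In other words, $\p$ is a section over the image, and $F\p$ is a retraction onto the image. These are the two splittings required, so the existence of the factorization is immediate (Proposition \ref{prop:image}). In Theorem \ref{thm:main} we obtain the full statement of \cite[Theorem 1.15]{AB24a}, where $e$ now serves only to identify the image with $\cc_e$.

Next we turn to the two results that \cite{AB24a} singles out for functors with an adjoint. One describes a semiseparable right adjoint through its monad and comparison functor \cite[Theorem 2.9]{AB24a}, and the other identifies the semiseparable (co)reflections \cite[Theorem 2.24]{AB24a}. The original proofs rest on a semiseparable version of Rafael's theorem \cite{Raf90}, on several auxiliary statements, and on results from \cite{ACMM06,BBW09,FOPTST99}. In Theorems \ref{thm:monad} and \ref{thm:biref} we replace all of these by the retraction onto the image, used like the averaging operator in Maschke's theorem.

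The statements are those of Ardizzoni and Bottegoni, and what we contribute is a shorter route to them. The image of a functor is a standard construction, see \cite[Tag 05CQ]{Ker}, and it is classical that a regular linear map splits through its image. More detailed credits are given in Remarks \ref{rmk:one} and \ref{rmk:two}. No result on separable, naturally full or semiseparable functors is assumed.\medskip

Section \ref{sect:fact} contains the proof of the factorization theorem and is complete in itself. Section \ref{sect:adj} deals with adjoint functors.

\subsection*{Preliminaries and notations}
Let $F:\cc\to\dd$ be a functor. A natural transformation $\p:\Hom_\dd(F-,F-)\to\Hom_\cc(-,-)$ is a family of maps $\p_{X,Y}$ satisfying
\begin{equation}\label{eq:nat}
\p(Fg\circ h\circ Ff)=g\circ\p(h)\circ f .
\end{equation}
We omit the indices when the context determines them. The functor $F$ is
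\begin{itemize}
\item \emph{separable} if some such $\p$ satisfies $\p(Ff)=f$ for all $f$;
\item \emph{naturally full} if some such $\p$ satisfies $F\p(h)=h$ for all $h:FX\to FY$;
\item \emph{semiseparable} if some such $\p$ satisfies $F\p(Ff)=Ff$ for all $f$.
\end{itemize}
Each of the first two conditions implies the third. The first implies that $F$ is faithful and the second that it is full. All three are unchanged on passing to $F^\op$.

In Section \ref{sect:adj} we use the elementary facts on adjunctions and monads in \cite[Chapters IV and VI]{Mac98}. In particular, adjoints are unique up to isomorphism, and a left (resp. right) adjoint is fully faithful exactly when the unit (resp. counit) is invertible.

\section{The factorization of a semiseparable functor}\label{sect:fact}
In Subsection \ref{sub:image} we factor a semiseparable functor through its image. In Subsection \ref{sub:coid} we identify the image with the coidentifier and compare it with any other factorization.

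\subsection{The image}\label{sub:image}
Given $F:\cc\to\dd$, let $\im F$ be the category with the objects of $\cc$, with hom-sets
\[
\Hom_{\im F}(X,Y):=\{Ff\mid f:X\to Y\}\subseteq\Hom_\dd(FX,FY),
\]
and with the composition of $\dd$. Then $F=J\circ H$, where $H:\cc\to\im F$ is the identity on objects and sends $f$ to $Ff$, while $J:\im F\to\dd$ sends $X$ to $FX$ and is the inclusion on hom-sets.

\begin{prop}\label{prop:image}
If $F$ is semiseparable, then $H$ is naturally full and $J$ is separable. Conversely, a naturally full functor followed by a separable one is semiseparable.
\end{prop}

\begin{proof}
By hypothesis $F\p(u)=u$ for every morphism $u$ of $\im F$. Hence the restriction of $\p$ to $\im F$ makes $H$ naturally full. Set $\rr(h):=F\p(h)$ for $h:FX\to FY$. Then $\rr$ takes values in $\im F$ and, by \eqref{eq:nat},
\begin{equation}\label{eq:R}
\rr(Ff)=Ff,\qquad \rr(Fg\circ h\circ Ff)=Fg\circ\rr(h)\circ Ff .
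\end{equation}
Every morphism of $\im F$ has the form $Ff$, so \eqref{eq:R} says that $\rr$ makes $J$ separable.

Conversely, let $N$ be naturally full through $\p^N$ and $S$ separable through $\p^S$. Then $\p^N\p^S$ is natural, and $SN\p^N\p^S(SNf)=SN\p^N(Nf)=SNf$.
\end{proof}

\subsection{The coidentifier}\label{sub:coid}
An idempotent natural transformation $e:\id_\cc\to\id_\cc$ is \emph{associated} to $F$ if $Fe=\id_F$ and, for all $f,g:X\to Y$,
\begin{equation}\label{eq:ker}
Ff=Fg\quad\Longleftrightarrow\quad e_Y\circ f=e_Y\circ g .
\end{equation}
The \emph{coidentifier} $\cc_e$ is obtained from $\cc$ by identifying $f$ and $g$ whenever $e_Y\circ f=e_Y\circ g$. Once \eqref{eq:ker} holds, the classes are just the nonempty fibres of $f\mapsto Ff$. So sending the class of $f$ to $Ff$ is an isomorphism $\cc_e\cong\im F$ which carries the quotient functor to $H$. We use the letter $H$ for both.

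The next statement contains \cite[Proposition 1.4 and Theorem 1.15]{AB24a}.

\begin{thm}\label{thm:main}
Let $F:\cc\to\dd$ be semiseparable.
\begin{itemize}
\item[(i)] Exactly one idempotent natural transformation $e$ is associated to $F$.
\item[(ii)] Exactly one functor $F_e:\cc_e\to\dd$ satisfies $F_e\circ H=F$. It is separable, and $H$ is naturally full.
\item[(iii)] Let $F=S\circ N$ with $N:\cc\to\e$ full and $S:\e\to\dd$ faithful (e.g. $N$ naturally full and $S$ separable). Then exactly one functor $N_e:\cc_e\to\e$ satisfies $N_e\circ H=N$ and $S\circ N_e=F_e$, and it is fully faithful. Moreover $N$ is naturally full, with associated idempotent $e$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Set $e_X:=\p(\id_{FX})$, so that $Fe_X=\id_{FX}$. For $f:X\to Y$, \eqref{eq:nat} gives
\begin{equation}\label{eq:e}
f\circ e_X=\p(Ff)=e_Y\circ f .
\end{equation}
Thus $e$ is natural, and taking $f=e_X$ shows that it is idempotent. In \eqref{eq:ker}, apply $\p$ to go from left to right and $F$ to go back. If $e'$ is also associated to $F$, then $Fe=Fe'=\id_F$, so \eqref{eq:ker} for $e$ and for $e'$, together with naturality, gives $e=e\circ e'=e'\circ e=e'$.

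(ii) Identify $\cc_e$ with $\im F$, take $F_e:=J$, and apply Proposition \ref{prop:image}. Uniqueness holds because $H$ is surjective on objects and on morphisms.

(iii) Since $S$ is faithful, for all $f,g:X\to Y$ we have
\begin{equation}\label{eq:same}
Ff=Fg\quad\Longleftrightarrow\quad Nf=Ng .
\end{equation}
Hence $N_eX:=NX$ and $N_e(Ff):=Nf$ define a faithful functor on $\im F$, which is full because $N$ is. It satisfies both equations, and the first one determines it. By \eqref{eq:same}, $e$ is associated to $N$ as well. Finally $h\mapsto\p(Sh)$ makes $N$ naturally full: any $h:NX\to NY$ has the form $Nf$, so $N\p(Sh)=N(e_Y\circ f)=h$.
\end{proof}

\begin{rmk}\label{rmk:one}
The formula for $e$ and the argument in (i) come from \cite[Proposition 1.4]{AB24a}, and are here condensed into \eqref{eq:e}. Under $\cc_e\cong\im F$, the two splittings of Proposition \ref{prop:image} correspond to those of \cite{AB24a}; the one for $F_e$ is recorded in \cite[Subsection 1.2]{AB24b}. It is also noted in \cite{AB24a} that the factorization is of type (eso and full, faithful). The gain in starting from the image is that no map has to be descended to a quotient and nothing has to be cancelled. Lemmas 1.12 and 1.14 of \cite{AB24a} drop out of the proof of the theorem, and in (iii) no splitting of $N$ or $S$ is required.
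\end{rmk}

\section{Semiseparable adjoint functors}\label{sect:adj}
In this section $F:\cc\to\dd$ is left adjoint to $G:\dd\to\cc$, with unit $\eta$ and counit $\epsilon$. When $G$ is semiseparable, $\p$, $\rr=G\p$ and $e$ are those of $G$, and \eqref{eq:nat}--\eqref{eq:e} are read with $G$ in place of $F$. Subsection \ref{sub:EM} treats the comparison functor and Subsection \ref{sub:biref} treats bireflections. Both use the following observation.

\begin{lem}\label{lem:fix}
Let $G$ be semiseparable. If $h:GX\to GY$ satisfies $h\circ G\epsilon_X=G\epsilon_Y\circ GFh$, then $G\p(h)=h$.
\end{lem}

\begin{proof}
The morphism $h\circ G\epsilon_X=G(\epsilon_Y\circ Fh)$ lies in the image of $G$. So \eqref{eq:R} gives $\rr(h)\circ G\epsilon_X=\rr(h\circ G\epsilon_X)=h\circ G\epsilon_X$. Now precompose with $\eta_{GX}$.
\end{proof}

\subsection{The comparison functor}\label{sub:EM}
Let $(T,m,\eta):=(GF,G\epsilon F,\eta)$ be the monad of the adjunction and $\cc_T$ its category of modules $(A,a:TA\to A)$. Then $G=U\circ K$, where $U:\cc_T\to\cc$ is the forgetful functor and $KX=(GX,G\epsilon_X)$, $Ku=Gu$. The monad is \emph{separable} \cite{BV07} if some natural transformation $\sigma:T\to TT$ satisfies
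\begin{equation}\label{eq:sigma}
m\circ\sigma=\id_T,\qquad Tm\circ\sigma T=\sigma\circ m=mT\circ T\sigma .
\end{equation}

\begin{thm}[{\cite[Theorem 2.9]{AB24a}}]\label{thm:monad}
The functor $G$ is semiseparable if and only if $U$ is separable and $K$ is naturally full. Moreover, $U$ is separable if and only if $T$ is.
\end{thm}

\begin{proof}
\emph{If $G$ is semiseparable, then $K$ is naturally full and $T$ is separable.} The morphisms $KX\to KY$ are exactly the $h$ of Lemma \ref{lem:fix}, so the restriction of $\p$ to them makes $K$ naturally full. Next, set $\sigma_A:=\rr_{FA,FTA}(\eta_{TA})$. For $f:A\to B$ we have
\[
TTf\circ\eta_{TA}=\eta_{TB}\circ Tf,\qquad m_A\circ\eta_{TA}=\id_{TA},\qquad Tm_A\circ\eta_{TTA}=\eta_{TA}\circ m_A .
\]
Every factor here other than a component of $\eta$ lies in the image of $G$. By \eqref{eq:R}, applying $\rr$ therefore just replaces $\eta T$ by $\sigma$. This gives the naturality of $\sigma$ and the first two equalities of \eqref{eq:sigma}. The third says that $\sigma_A$ is a module map $KFA\to KFTA$, which holds because $\sigma_A$ is $G$ of a morphism $FA\to FTA$.

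\emph{If $T$ is separable, then so is $U$.} For a module $(A,a)$ set $s_A:=Ta\circ\sigma_A\circ\eta_A:A\to TA$. This is natural with respect to module maps. By naturality, \eqref{eq:sigma} and $a\circ Ta=a\circ m_A$,
\begin{align*}
a\circ s_A&=a\circ m_A\circ\sigma_A\circ\eta_A=\id_A,\\
s_A\circ a&=Ta\circ Tm_A\circ\sigma_{TA}\circ\eta_{TA}=Ta\circ\sigma_A\circ m_A\circ\eta_{TA}=Ta\circ\sigma_A,\\
m_A\circ Ts_A&=Ta\circ m_{TA}\circ T\sigma_A\circ T\eta_A=Ta\circ\sigma_A\circ m_A\circ T\eta_A=Ta\circ\sigma_A .
\end{align*}
So $s_A$ is a module map $(A,a)\to(TA,m_A)$ splitting $a$. Given a second module $(B,b)$ and any $f:A\to B$ in $\cc$, the composite $\p^U(f):=b\circ Tf\circ s_A$ is a module map, and $\p^U$ is natural. If $f$ is itself a module map, then $\p^U(f)=f\circ a\circ s_A=f$.

\emph{The converses.} The functor $U$ is a right adjoint with monad $T$. So, if $U$ is separable, the first step applied to $U$ shows that $T$ is separable. If in addition $K$ is naturally full, then $G=U\circ K$ is semiseparable by Proposition \ref{prop:image}.
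\end{proof}

Applied to $G^\op\dashv F^\op$, the theorem gives the corresponding statement for left adjoints and comonads, \cite[Theorem 2.14]{AB24a}.

\subsection{Bireflections}\label{sub:biref}
A \emph{coreflection} (resp. \emph{reflection}) is a functor with a fully faithful left (resp. right) adjoint. A functor is \emph{Frobenius} if some functor is adjoint to it on both sides. Following \cite{FOPTST99}, $G$ is a \emph{bireflection} if $F\dashv G\dashv F$ for a fully faithful $F$, in such a way that $\gamma\circ\epsilon=\id_{FG}$, where $\gamma$ is the unit of $G\dashv F$.

\begin{thm}[{\cite[Theorem 2.24]{AB24a}}]\label{thm:biref}
For a coreflection $G$, and likewise for a reflection, the following are equivalent.
\begin{enumerate}
\item $G$ is semiseparable.
\item $G$ is a bireflection.
\item $G$ is Frobenius.
\item $G$ is naturally full.
\end{enumerate}
\end{thm}

\begin{proof}
The four conditions are self-dual, so we may assume that $F\dashv G$ with $F$ fully faithful. Then $\eta$ is invertible and $G\epsilon=(\eta G)^{-1}$. The implications $(2)\Rightarrow(3)$ and $(4)\Rightarrow(1)$ hold by definition.

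$(1)\Rightarrow(2)$. By naturality of $\eta^{-1}$, Lemma \ref{lem:fix} applies to every $h:GX\to GY$, so $G\p(h)=h$. By adjunction $G$ is injective on $\Hom_\dd(FA,FA)$, so $Ge_{FA}=\id$ forces $e_{FA}=\id$. By \eqref{eq:e}, $\p(Gu)=u$ for all $u:X\to FA$. Hence $\p_{X,FA}$ is bijective, and
\[
\Hom_\cc(GX,A)\to\Hom_\dd(X,FA),\qquad k\mapsto\p(\eta_A\circ k),
\]
is a natural bijection. Thus $G\dashv F$ with unit $\gamma_X=\p(\eta_{GX})$, and
\[
\gamma_X\circ\epsilon_X=\p(\eta_{GX}\circ G\epsilon_X)=e_{FGX}=\id_{FGX}.
\]

$(3)\Rightarrow(4)$. By uniqueness of adjoints $G\dashv F$, and the counit $\epsilon'$ of this adjunction is invertible since $F$ is fully faithful. As $u\mapsto\epsilon'_A\circ Gu$ is the adjunction bijection, $G$ maps $\Hom_\dd(X,FA)$ bijectively onto $\Hom_\cc(GX,GFA)$. For $h:GX\to GY$, let $\tilde h:X\to FGY$ be the unique morphism with $G\tilde h=\eta_{GY}\circ h$. By uniqueness $\tilde h$ is natural in $X$ and $Y$, hence so is $\p(h):=\epsilon_Y\circ\tilde h$. Finally $G\p(h)=G\epsilon_Y\circ\eta_{GY}\circ h=h$.
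\end{proof}

\begin{rmk}\label{rmk:two}
For separable $G$, the separability of $T$ and the fullness of $K$ are in \cite[Lemma 3.1 and Proposition 3.5]{Chen15} and \cite[Proposition 2.16]{AGM15}. Those arguments start from the section of the counit provided by Rafael's theorem, and \cite{AB24a} adapts them. Our $\sigma$ is the same transformation as in \cite[Lemma 2.6]{AB24a}, but it is obtained by averaging $\eta T$, so no splitting property of the counit has to be established first. The equivalence between the separability of $T$ and of $U$ is known, see \cite[Proposition 6.3]{BV07} and \cite[2.9]{BBW09}. The second step of the proof of Theorem \ref{thm:monad} is the usual argument, included so that nothing is left to a citation. The relation between bireflections and split idempotents on the identity functor goes back to \cite{FOPTST99,Joh96}.
\end{rmk}

\end{document}
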